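\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Aut}{\operatorname{Aut}\nolimits}
\newcommand{\Tot}{\operatorname{Tot}\nolimits}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\MH}{{\mathcal{MH}}}
\newcommand{\DHall}{{\mathcal{DH}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Extensions of complexes and Hall algebras]{Extensions of Complexes, Modified Ringel-Hall Algebras\\ and Derived Hall Algebras}
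\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ca$ be a finitary hereditary abelian category, possibly without projective objects. We give a short proof of the theorem of Lin and Peng that the twisted derived Hall algebra of $\ca$ embeds in the twisted modified Ringel-Hall algebra, and that the latter is the tensor product of the former with the torus of acyclic complexes. The point is that both multiplications are averages over groups of extensions, and one group maps onto the other. No presentation of either algebra and no basis theorem is used. Derived invariance and Green's formula are obtained as consequences.
\end{abstract}

\maketitle

\section{Introduction}

The work of Ringel \cite{R} and Green \cite{Gr} realizes the positive part of a quantum group inside the Hall algebra of a hereditary category. Attempts to go beyond the positive part have produced two kinds of Hall algebras of complexes. The derived Hall algebra of To\"en \cite{T} and Xiao-Xu \cite{XX} counts triangles. The algebras of Bridgeland \cite{Br}, Gorsky \cite{Gor13,Gor16} and Lu-Peng \cite{LuP} count short exact sequences of complexes and then invert the acyclic ones.

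Lin and Peng \cite{LinP} compared the two kinds for an arbitrary finitary hereditary abelian category $\ca$. They embedded the twisted derived Hall algebra $\DHall_{tw}(\ca)$ in the twisted modified Ringel-Hall algebra $\MH_{tw}(\ca)$ of bounded complexes, and deduced that $\MH_{tw}(\ca)$ is the tensor product of $\DHall_{tw}(\ca)$ with a torus. Their proof first constructs a basis of the modified Ringel-Hall algebra through an auxiliary bimodule, following \cite{LuP}. It then derives a presentation of that algebra and checks the relations of To\"en's presentation case by case.

In this paper we prove these results in the same generality, with the same embedding, and without any of those steps. The only homological input is that the natural map
$$\Ext^p_{\cc^b(\ca)}(M,N)\longrightarrow \Hom_{D^b(\ca)}(M,N[p])$$
is surjective for $p=1$ and bijective for $p\geq 2$. In each twisted algebra, $[M]*[N]$ is the average of the middle terms of all extensions, times a scalar which involves only the degrees $p\geq2$. A surjection of finite groups preserves averages. Hence $[M]\mapsto[M]$ is a homomorphism from the twisted Ringel-Hall algebra of complexes onto $\DHall_{tw}(\ca)$, and the embedding and its left inverse can then be written down directly.

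The closest earlier argument, and the model for ours, is that of Gorsky \cite[Sections 3 and 4]{Gor16}. He proved a tensor decomposition for Frobenius categories, where the comparison of extension groups is bijective for all $p\geq1$. This covers the case where $\ca$ has enough projectives. He also compared the two groups above in \cite[Section 3]{Gor13}, after replacing complexes by suitable resolutions. What we add is that surjectivity in degree one is enough, and that it holds for all bounded complexes over any hereditary $\ca$, so that no resolution is needed. The reduction to stalk complexes is used in \cite{Gor13,LinP}, and their extension groups are computed in \cite[Proposition 2.3]{LinP}. Our comparison statement has the same form as Buchweitz's comparison of $\Ext$ with Tate cohomology over a Gorenstein ring \cite{Bu}. Apart from standard homological algebra, the proof of the embedding theorem quotes only the associativity of the Ringel-Hall algebra of an abelian category.

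Section 2 contains the comparison of extension groups. In Section 3 we recall the modified Ringel-Hall algebra and attach an element of it to each object of the derived category. The embedding theorem and its corollaries are proved in Section 4. Section 5, which is not needed for them, recovers the other main result of \cite{LinP}, the deduction of Green's formula from associativity.

\section{Extensions of Bounded Complexes}

We fix a finite field $k$ and an essentially small abelian $k$-category $\ca$. We assume that $\Hom_\ca(A,B)$ and $\Ext^1_\ca(A,B)$ are finite and that $\Ext^p_\ca(A,B)=0$ for all $A,B\in\ca$ and $p\geq2$. Let $\cc=\cc^b(\ca)$ be the abelian category of bounded complexes.

For $A\in\ca$, let $U_{A,n}$ be the complex with $A$ in degree $n$ and zero elsewhere, and let $K_{A,n}$ be the complex $A\xrightarrow{1}A$ in degrees $n-1$ and $n$. There is an exact sequence
\begin{equation}\label{eq:UKU}
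0\rightarrow U_{A,n}\rightarrow K_{A,n}\rightarrow U_{A,n-1}\rightarrow0.
\end{equation}

For $M,N\in\cc$ and $p\in\Z$ put
$$E^p(M,N)=\Ext^p_\cc(M,N),\qquad D^p(M,N)=\Hom_{D^b(\ca)}(M,N[p]).$$
We regard $E^p(M,N)$ as a morphism space in $D^b(\cc)$, so it is zero for $p<0$. Taking the total complex of a bounded double complex is a triangle functor $\Tot:D^b(\cc)\rightarrow D^b(\ca)$ which sends each $M\in\cc$ to $M$. It induces linear maps
$$\theta^p:E^p(M,N)\longrightarrow D^p(M,N),$$
compatible with the long exact sequences in both variables. An extension $\xi:0\rightarrow N\rightarrow L_\xi\rightarrow M\rightarrow0$ gives a triangle in $D^b(\cc)$, and hence a triangle
\begin{equation}\label{eq:triangle}
N\longrightarrow L_\xi\longrightarrow M\xrightarrow{\ \theta^1(\xi)\ }N[1]
\end{equation}
in $D^b(\ca)$.

\begin{proposition}\label{prop:comparison}
Let $M,N\in\cc$.

$(1)$ The groups $E^p(M,N)$ and $D^p(M,N)$ are finite, and are zero for almost all $p$.

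$(2)$ The map $\theta^p$ is surjective for $p=1$ and bijective for $p\geq2$.
\end{proposition}

\begin{proof}
Suppose first that $M=U_{A,m}$ and $N=U_{B,n}$. We fix $A,B,m$ and write $\theta^p_n:E^p_n\rightarrow D^p_n$ for the map in question. Note that $D^p_n\cong\Ext_\ca^{p+m-n}(A,B)$.

A chain map $X\rightarrow K_{B,n}$ is the same as a morphism $X^n\rightarrow B$. Thus the exact functors $X\mapsto X^n$ and $B\mapsto K_{B,n}$ are adjoint, and so are the functors they induce on bounded derived categories. Taking components of degree $n$ therefore gives an isomorphism
\begin{equation}\label{eq:adjoint}
E^p(M,K_{B,n})\cong\Ext^p_\ca(M^n,B).
\end{equation}
This group is zero for $n\neq m$, and $D^p(M,K_{B,n})$ is always zero. So the connecting maps of (\ref{eq:UKU}) are isomorphisms
\begin{equation}\label{eq:shift}
E^{p-1}_{n-1}\cong E^p_n,\qquad D^{p-1}_{n-1}\cong D^p_n\qquad(n\neq m,\ p\in\Z),
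\end{equation}
compatible with $\theta$. There are three cases.

If $n<m$, then repeated use of (\ref{eq:shift}) makes the upper index negative, so $E^p_n=0$ for all $p$. Also $D^p_n=0$ for $p\geq1$, because then $p+m-n\geq2$.

Let $n=m$. Since all $E^p_{m-1}$ vanish, (\ref{eq:UKU}) and (\ref{eq:adjoint}) show that taking components of degree $m$ is an isomorphism $E^p_m\rightarrow\Ext^p_\ca(A,B)$. The map $j:\Ext^p_\ca(A,B)\rightarrow E^p_m$ induced by the exact functor $U_{-,m}$ is a right inverse of it, so $j$ is bijective. The composite $\theta^p_m j$ is induced by a functor isomorphic to the shift $[-m]$ of $D^b(\ca)$, so it is bijective too. Hence $\theta^p_m$ is bijective for all $p$.

If $n>m$, then $\theta^p_n$ is bijective for all $p$, by (\ref{eq:shift}) and induction on $n$.

This proves (1) and (2) for stalk complexes. Brutal truncation writes every bounded complex as an iterated extension of stalk complexes, so it remains to see that (1) and (2) pass to extensions in each variable. For (1) this is clear. For (2), an exact sequence $0\rightarrow N'\rightarrow N\rightarrow N''\rightarrow0$ gives a morphism $\theta$ from the exact sequence
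$$E^{p-1}(M,N'')\rightarrow E^p(M,N')\rightarrow E^p(M,N)\rightarrow E^p(M,N'')\rightarrow E^{p+1}(M,N')$$
to its analogue for $D$. If $p\geq1$, the second and fourth maps are surjective and the fifth is injective, so the middle one is surjective. If $p\geq2$, the first map is surjective and the second and fourth are injective, so the middle one is injective. The same argument applies to the first variable.
\end{proof}

In general $\theta^1$ is not injective, as (\ref{eq:adjoint}) shows.

\section{Modified Ringel-Hall Algebras}

\subsection{The Definition and the Twisted Multiplication}

The Ringel-Hall algebra $\ch(\cc)$ is the $\Q$-vector space with basis the isomorphism classes $[M]$ of $\cc$ and with multiplication
$$[M]\diamond[N]=\frac{1}{|E^0(M,N)|}\sum_{\xi\in E^1(M,N)}[L_\xi].$$
It is associative with unit $[0]$; see \cite{R,Br}. Let $I$ be the ideal generated by the elements
\begin{equation}\label{eq:I}
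[L]-[K\oplus M],\quad\text{where } 0\rightarrow K\rightarrow L\rightarrow M\rightarrow0\text{ is exact and $K$ is acyclic.}
\end{equation}

\begin{definition}[\cite{LinP}]
The modified Ringel-Hall algebra $\MH(\ca)$ is the localization of $\ch(\cc)/I$ at the classes of all acyclic complexes.
\end{definition}

We use only the universal property of this localization. That it is a ring of right fractions, as in \cite{LinP}, will come out of the proof (Remark \ref{rem:Ore}).

By Proposition \ref{prop:comparison}(1), the Euler form $\langle M,N\rangle=\prod_{p\geq0}|E^p(M,N)|^{(-1)^p}$ defines a bimultiplicative form on $K_0(\cc)$. Both $\ch(\cc)$ and $\MH(\ca)$ are graded by $K_0(\cc)$, since the elements (\ref{eq:I}) and the inverted elements are homogeneous. The twisted algebras $\ch_{tw}(\cc)$ and $\MH_{tw}(\ca)$ have the multiplication $x*y=\langle\alpha,\beta\rangle\,x\diamond y$ for $x$ of degree $\alpha$ and $y$ of degree $\beta$.

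Twisting is an invertible operation on graded algebras which preserves graded homomorphisms, homogeneous ideals and homogeneous units. It therefore commutes with the quotient and the localization above. In other words, $\MH_{tw}(\ca)$ is obtained from $\ch_{tw}(\cc)$ by setting the elements (\ref{eq:I}) equal to zero and inverting the acyclic classes. From now on all products and inverses refer to $*$.

In the twisted product the factor $|E^0(M,N)|$ cancels, leaving
\begin{equation}\label{eq:averageC}
[M]*[N]=\frac{c(M,N)}{|E^1(M,N)|}\sum_{\xi\in E^1(M,N)}[L_\xi],\qquad c(M,N)=\prod_{p\geq2}|E^p(M,N)|^{(-1)^p}.
\end{equation}
By Proposition \ref{prop:comparison}(2), $c(M,N)=1$ if $M$ or $N$ is acyclic. Hence, for any exact sequence as in (\ref{eq:I}), we have modulo $I$
\begin{equation}\label{eq:MK}
[M]*[K]=[K\oplus M]=[L].
\end{equation}

Let $G$ be the Grothendieck group of the exact category of bounded acyclic complexes, and write $\ol K$ for the class of $K$ in $G$. The twisted torus of acyclic complexes $\T^{tw}_{ac}(\ca)$ is the group algebra of $G$ over $\Q$, with basis $\{e^g\}_{g\in G}$. By (\ref{eq:MK}), the acyclic classes commute with each other, and there is a homomorphism $g\mapsto t_g$ from $G$ to the group of units of $\MH_{tw}(\ca)$ such that $t_{\ol K}=[K]$.

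\subsection{Normalized Classes of Complexes}

Write $\widehat A$ for the class of $A$ in $K_0(\ca)$. As the functors $A\mapsto K_{A,n}$ are exact, there are unique homomorphisms $\kappa_n:K_0(\ca)\rightarrow G$, $n\in\Z$, such that
$$\kappa_0=0,\qquad \kappa_{n-1}(\widehat A)+\kappa_n(\widehat A)=\ol{K_{A,n}}.$$
For $M\in\cc$ we put
$$\kappa(M)=\sum_{n\in\Z}\kappa_n(\widehat{M^n})\in G,\qquad u_M=[M]*t_{-\kappa(M)}\in\MH_{tw}(\ca).$$

\begin{lemma}\label{lem:kappa}
The function $\kappa$ is additive on short exact sequences, and $\kappa(K)=\ol K$ for every acyclic $K$.
\end{lemma}

\begin{proof}
Additivity is clear, and the equality holds for $K=K_{A,n}$ by construction. If $K^l$ is the lowest nonzero component of an acyclic complex $K$, then $d^l$ is a monomorphism. So $K_{K^l,l+1}$ is a subcomplex of $K$, and the quotient is acyclic and shorter. Thus $K$ is an iterated extension of complexes $K_{A,n}$, and the equality follows.
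\end{proof}

\begin{lemma}\label{lem:u}
$(1)$ If $L\cong M$ in $D^b(\ca)$, then $u_L=u_M$.

$(2)$ The elements $t_g$ are central in $\MH_{tw}(\ca)$.
\end{lemma}

\begin{proof}
(1) An isomorphism in $D^b(\ca)$ is a roof of quasi-isomorphisms, so we may assume that there is a quasi-isomorphism $f:L\rightarrow M$. If $f$ is an epimorphism, its kernel $K$ is acyclic. Then (\ref{eq:MK}) and Lemma \ref{lem:kappa} give
$$u_L=[M]*t_{\ol K}*t_{-\kappa(M)-\ol K}=u_M.$$
In general, let $P=\bigoplus_nK_{M^n,n+1}$. It is acyclic, and the chain maps $(1,d^n):K_{M^n,n+1}\rightarrow M$ define an epimorphism $h:P\rightarrow M$. Both $(1,0):L\oplus P\rightarrow L$ and $(f,h):L\oplus P\rightarrow M$ are epimorphisms and quasi-isomorphisms. Hence $u_L=u_{L\oplus P}=u_M$.

(2) Let $K$ be acyclic and $\xi\in E^1(K,M)$. Then $L_\xi\cong M$ in $D^b(\ca)$ and $\kappa(L_\xi)=\kappa(M)+\ol K$. By (1), $[L_\xi]=u_M*t_{\kappa(M)+\ol K}=[M]*[K]$. Averaging over $\xi$ as in (\ref{eq:averageC}) gives $[K]*[M]=[M]*[K]$. The classes $[M]$ and the inverses of the acyclic classes generate the algebra, so $[K]$ is central.
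\end{proof}

\section{Derived Hall Algebras and the Embedding Theorem}

\subsection{Twisted Derived Hall Algebras}

For $\eta\in D^1(M,N)$, choose a triangle $N\rightarrow L_\eta\rightarrow M\xrightarrow{\eta}N[1]$. The derived Hall algebra of $\ca$ has as a basis the isomorphism classes $[M]$ of $D^b(\ca)$. In the normalization of \cite{XX2,LinP}, its multiplication is
$$[M][N]=\frac{1}{\prod_{p\leq0}|D^p(M,N)|^{(-1)^p}}\sum_{\eta\in D^1(M,N)}[L_\eta].$$
The twisted algebra $\DHall_{tw}(\ca)$ is obtained by multiplying this product by the Euler form $\prod_{p\in\Z}|D^p(M,N)|^{(-1)^p}$. The factors with $p\leq0$ cancel, leaving
\begin{equation}\label{eq:averageD}
[M]*[N]=\frac{\prod_{p\geq2}|D^p(M,N)|^{(-1)^p}}{|D^1(M,N)|}\sum_{\eta\in D^1(M,N)}[L_\eta].
\end{equation}

\begin{proposition}\label{prop:pi}
For $M,N\in\cc$, the following holds in $\DHall_{tw}(\ca)$:
$$[M]*[N]=\frac{c(M,N)}{|E^1(M,N)|}\sum_{\xi\in E^1(M,N)}[L_\xi].$$
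In other words, $[M]\mapsto[M]$ is a surjective homomorphism $\ch_{tw}(\cc)\rightarrow\DHall_{tw}(\ca)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:comparison}, the numerator in (\ref{eq:averageD}) is $c(M,N)$, and every fibre of $\theta^1$ has $|E^1(M,N)|/|D^1(M,N)|$ elements. By (\ref{eq:triangle}), $L_\xi\cong L_{\theta^1(\xi)}$ in $D^b(\ca)$.
\end{proof}

In particular $\DHall_{tw}(\ca)$ is associative, so this fact need not be quoted from \cite{T,XX}.

\subsection{Main results}

We can now prove Theorem 5.5 of \cite{LinP} and its two corollaries.

\begin{theorem}\label{thm:main}
The linear map
$$\iota:\DHall_{tw}(\ca)\longrightarrow\MH_{tw}(\ca),\qquad [M]\longmapsto u_M,$$
is an embedding of algebras.
\end{theorem}

\begin{proof}
The map is well defined by Lemma \ref{lem:u}(1), and $u_0=1$. Since the $t_g$ are central and $\kappa(L_\xi)=\kappa(M)+\kappa(N)$ for $\xi\in E^1(M,N)$, formula (\ref{eq:averageC}) and Proposition \ref{prop:pi} give
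$$u_M*u_N=[M]*[N]*t_{-\kappa(M)-\kappa(N)}=\frac{c(M,N)}{|E^1(M,N)|}\sum_{\xi}u_{L_\xi}=\iota([M]*[N]).$$
So $\iota$ is a homomorphism.

By Proposition \ref{prop:pi} and the additivity of $\kappa$, the rule $[M]\mapsto[M]\otimes e^{\kappa(M)}$ defines a homomorphism from $\ch_{tw}(\cc)$ to $\DHall_{tw}(\ca)\otimes_\Q\T^{tw}_{ac}(\ca)$. It kills the elements (\ref{eq:I}), because $L$ and $K\oplus M$ are isomorphic in $D^b(\ca)$ and have the same value of $\kappa$. It sends an acyclic class $[K]$ to the unit $1\otimes e^{\ol K}$. It therefore induces a homomorphism
$$\Phi:\MH_{tw}(\ca)\longrightarrow\DHall_{tw}(\ca)\otimes_\Q\T^{tw}_{ac}(\ca)$$
with $\Phi(t_g)=1\otimes e^g$ and $\Phi(u_M)=[M]\otimes1$. Thus $\Phi\iota(x)=x\otimes1$ for all $x$, and $\iota$ is injective.
\end{proof}

Solving the recursion for $\kappa_n$, we find for $n>0$ that
$$u_{U_{A,n}}=[U_{A,n}]*\prod_{i=1}^n[K_{A,n-i+1}]^{(-1)^i},\qquad
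u_{U_{A,-n}}=[U_{A,-n}]*\prod_{i=1}^n[K_{A,i-n}]^{(-1)^i},$$
while $u_{U_{A,0}}=[U_{A,0}]$. So $\iota$ is the embedding that Lin and Peng define on generators.

\begin{corollary}\label{cor:tensor}
The map $\widetilde\iota:x\otimes e^g\mapsto\iota(x)*t_g$ is an isomorphism of algebras
$$\DHall_{tw}(\ca)\otimes_\Q\T^{tw}_{ac}(\ca)\cong\MH_{tw}(\ca).$$
\end{corollary}

\begin{proof}
It is a homomorphism because the $t_g$ are central, and $\Phi\widetilde\iota$ is the identity. It is surjective because its image contains all $t_g$ and all $[M]=u_M*t_{\kappa(M)}$.
\end{proof}

\begin{corollary}
Let $\cb$ be a second category satisfying the assumptions made on $\ca$. If $D^b(\ca)$ and $D^b(\cb)$ are equivalent as triangulated categories, then $\MH_{tw}(\ca)\cong\MH_{tw}(\cb)$.
\end{corollary}

\begin{proof}
By (\ref{eq:averageD}), $\DHall_{tw}(\ca)$ depends only on $D^b(\ca)$, and so does $K_0(\ca)\cong K_0(D^b(\ca))$. By Corollary \ref{cor:tensor} it suffices to show that the homomorphism $\bigoplus_{n\in\Z}K_0(\ca)\rightarrow G$, which sends $\widehat A$ in position $n$ to $\ol{K_{A,n}}$, is bijective. It is surjective by the proof of Lemma \ref{lem:kappa}. If $(\alpha_n)$ lies in the kernel, then taking components of degree $n$ gives $\alpha_n+\alpha_{n+1}=0$ for all $n$. As almost all $\alpha_n$ vanish, they all do.
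\end{proof}

\begin{remark}\label{rem:Ore}
{\rm The localization is a ring of right fractions. Put $R=\ch_{tw}(\cc)/I$. By (\ref{eq:MK}) and Lemma \ref{lem:u}(2), each element of $\MH_{tw}(\ca)$ has the form $r*[K]^{-1}$ with $r\in R$ and $K$ acyclic. Since $\Phi$ is bijective, the kernel of $R\rightarrow\MH_{tw}(\ca)$ is spanned by the differences $[L]-[M]$ with $L\cong M$ in $D^b(\ca)$ and $\kappa(L)=\kappa(M)$. The proof of Lemma \ref{lem:u}(1) uses only the right multiplications by acyclic classes, which commute with each other on $R$. So it is valid in the module obtained from $R$ by inverting these operators, and each of these differences vanishes there. Hence each element of the kernel is killed on the right by some $[K]$. These two properties characterize a ring of right fractions. They are unaffected by the twist, because the $[K]$ are homogeneous.}
\end{remark}

\section{Green's formula}

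Lin and Peng \cite{LinP} deduced Green's formula from the associativity of $\MH(\ca)$, using its basis. Zhang \cite{Z} carried out the calculation in the derived Hall algebra instead, quoting its associativity. The calculation below is theirs. We include it because, after Proposition \ref{prop:pi}, it requires neither the basis theorem nor the theorem of To\"en and Xiao-Xu.

For $A,B,C\in\ca$, let $a_A=|\Aut(A)|$ and $\langle A,B\rangle=|\Hom_\ca(A,B)|/|\Ext^1_\ca(A,B)|$. Let $g^C_{AB}$ be the number of subobjects of $C$ that are isomorphic to $B$ and have quotient isomorphic to $A$. The formula of Riedtmann and Peng \cite{Rie,P} says that exactly $g^C_{AB}\,|\Hom_\ca(A,B)|\,a_Aa_B/a_C$ elements of $\Ext^1_\ca(A,B)$ have middle term isomorphic to $C$. All sums below run over isomorphism classes of $\ca$.

\begin{theorem}[Green \cite{Gr}]
For $A,B,A',B'\in\ca$,
$$a_Aa_Ba_{A'}a_{B'}\sum_C\frac{g^C_{AB}g^C_{A'B'}}{a_C}
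=\sum_{X,Y,X',Y'}\frac{a_Xa_Ya_{X'}a_{Y'}}{\langle X,Y'\rangle}\,g^A_{XX'}g^B_{YY'}g^{A'}_{XY}g^{B'}_{X'Y'}.$$
\end{theorem}

\begin{proof}
Write $[A]=[U_{A,0}]$ and $[A]_1=[U_{A,1}]$ in $\DHall_{tw}(\ca)$. Formula (\ref{eq:averageD}) gives $[X]_1*[Y]=[U_{X,1}\oplus U_{Y,0}]$ and
\begin{align}
[A]*[B]&=\langle A,B\rangle\sum_Cg^C_{AB}\frac{a_Aa_B}{a_C}[C],\label{eq:G1}\\
[B]*[A']_1&=\frac1{\langle B,A'\rangle}\sum_{X,Y,Y'}a_Y\,g^B_{YY'}g^{A'}_{XY}\,[X]_1*[Y'].\label{eq:G2}
\end{align}
For (\ref{eq:G2}), note that $D^p(U_{B,0},U_{A',1})=\Ext_\ca^{p-1}(B,A')$, and that there are $a_Yg^B_{YY'}g^{A'}_{XY}$ morphisms $B\rightarrow A'$ with kernel $Y'$, image $Y$ and cokernel $X$. The middle term of the triangle of such a morphism is $U_{X,1}\oplus U_{Y',0}$, since over a hereditary category a complex is isomorphic in $D^b(\ca)$ to the sum of its shifted cohomology objects \cite{Kr}.

We compare the coefficients of $[B']$ in $([A]*[B])*[A']_1$ and $[A]*([B]*[A']_1)$. In the last use of (\ref{eq:G2}) on either side, only the terms with zero cokernel contribute. The first coefficient is therefore
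$$\frac{\langle A,B\rangle}{\langle A,A'\rangle\langle B,A'\rangle}\,a_Aa_Ba_{A'}\sum_C\frac{g^C_{AB}g^C_{A'B'}}{a_C}.$$
For the second, we apply (\ref{eq:G2}) to $[B]*[A']_1$ and then to $[A]*[X]_1$, and finally (\ref{eq:G1}) to $[X']*[Y']$, where $X'$ is the kernel of the epimorphism $A\rightarrow X$. We obtain
$$\sum_{X,Y,X',Y'}\frac{\langle X',Y'\rangle}{\langle B,A'\rangle\langle A,X\rangle}\,\frac{a_Xa_Ya_{X'}a_{Y'}}{a_{B'}}\,g^A_{XX'}g^B_{YY'}g^{A'}_{XY}g^{B'}_{X'Y'}.$$
In each nonzero term, $\widehat{A'}-\widehat B-\widehat X=-\widehat{Y'}$ and $\widehat A=\widehat X+\widehat{X'}$. Hence
$$\frac{\langle A,A'\rangle\langle X',Y'\rangle}{\langle A,B\rangle\langle A,X\rangle}=\frac{\langle X',Y'\rangle}{\langle A,Y'\rangle}=\frac1{\langle X,Y'\rangle},$$
and the equality of the two coefficients is the required formula.
\end{proof}

\end{document}
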